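# A 45-approximation algorithm for minimum-flip perfect phylogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic, combinatorial 45-approximation algorithm for flipping the fewest entries of a binary matrix so that it admits a perfect phylogeny. To our knowledge, this is the first constant factor for the problem. The earlier guarantee is $2d$ for matrices with at most $d$ ones in each row and column (Chen et al., 2006). A small modification of the algorithm yields a 75-approximation for trivially perfect editing, for which we likewise know of no earlier constant factor.

## 1 INTRODUCTION

A binary matrix records which taxa possess which characters. A *perfect phylogeny* explains the matrix by a rooted tree in which each character arises once and is never lost. Such a tree exists exactly if any two columns, read as sets of taxa, are nested or disjoint (Gusfield, 1991). Measured data rarely have this property. The *minimum-flip* problem, also called the minimum-flip consensus tree problem, asks for the fewest changes of entries that restore it. It was introduced in 2002 for combining conflicting trees (Chen et al., 2006). It is also the basic error correction problem in inferring tumor phylogenies from single cells (Jahn et al., 2016). The problem is NP-hard, and the known approximation ratio can grow linearly with the dimensions of the matrix. We settle whether a constant ratio is possible.

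Our starting point is an idea of Heidrich, Irmai and Andres (2023) for min max correlation clustering. They observe that two neighborhoods whose overlap exceeds their combined disagreement force their nodes into the same cluster. Large clusters can therefore be recovered by a majority rule, while neighborhoods that are small relative to the disagreement can be given up. Two obstacles arise for phylogenies. There is no common bound on the disagreements, and one wrong decision low in the tree can be inherited by arbitrarily many clusters above it.

Our first contribution is a lower bound. Prescribing that clusters be nested in the order of the column sizes increases the optimum by a factor of at most 3. Under this prescription, disjoint $2\times2$ submatrices of one kind certify errors. Our second contribution is an algorithm that builds clusters by majority and pays at most 15 flips per certificate. It keeps, for each cluster, a reserve of entries that no certificate has used, and applies the overlap argument to these reserves. The result is a 45-approximation. We also show that no approximation scheme exists unless P = NP. Our third contribution is a 75-approximation for trivially perfect editing.

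Section 2 reviews earlier work, and Section 3 fixes notation. Section 4 contains the lower bound, the algorithm and the hardness result. Section 5 treats trivially perfect editing, and Section 6 lists remaining questions.

## 2 RELATED WORK

Chen et al. (2006) show that the minimum-flip problem is NP-hard and fixed-parameter tractable, and they give the $2d$-approximation. Böcker et al. (2012) obtain faster parameterized algorithms, and Komusiewicz and Uhlmann (2014) a cubic kernel. The supertree variant, in which entries may be missing, admits no constant ratio unless P = NP (Böcker et al., 2011). We consider complete matrices.

Trivially perfect editing, also called quasi-threshold editing, is proposed as a model of communities and shown to be NP-hard by Nastos and Gao (2013). It has polynomial kernels (Drange and Pilipczuk, 2018; Dumas and Perez, 2023), as well as heuristics and exact solvers (Brandes et al., 2015; Gottesbüren et al., 2020). The general approximation of Natanzon et al. (2001) for edge modification has a ratio that grows with the maximum degree.

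Constant ratios are known for fitting ultrametrics, both for total error (Cohen-Addad et al., 2021) and for the number of changed distances (Cohen-Addad et al., 2022). There, the input proposes a level for every pair of points. The columns of our matrix come without levels.

We use several ideas from earlier work. The overlap argument and the majority rule are adapted from Lemma 1 and Corollary 1 of Heidrich et al. (2023). Bansal et al. (2004) bound the cost of correlation clustering by packing disjoint obstructions. Cohen-Addad et al. (2021) discard unreliable clusters and assemble the others from the bottom up, guided by a linear program. Coppersmith et al. (2010) show that sorting by degree loses only a constant factor for ranking in tournaments, and our Lemma 2 is an analogue for trees. The proofs of our approximation guarantees are self-contained.

## 3 MINIMUM-FLIP PERFECT PHYLOGENY

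Let $V$ be a set of $n$ taxa, and write $[m]=\{1,\dots,m\}$. We identify a binary matrix with its columns $N_1,\dots,N_m\subseteq V$. An *entry* is a pair $(v,j)\in V\times[m]$. A sequence of sets is *laminar* if any two of its members are nested or disjoint. Empty and repeated sets are allowed.

**Definition 1.** The *minimum-flip problem* asks for a laminar sequence $C=(C_1,\dots,C_m)$ of subsets of $V$ that minimizes
$$\varphi(C)=\sum_{j=1}^m |C_j\triangle N_j| .$$
We call the sets $C_j$ *clusters* and denote the minimum by $\mathrm{OPT}$.

## 4 COMBINATORIAL LOWER BOUND AND 45-APPROXIMATION

We first restrict the direction in which clusters may be nested.

**Definition 2.** A sequence $C$ is a *hierarchy* if, for all $i<j$, either $C_i\subseteq C_j$ or $C_i\cap C_j=\emptyset$. A *conflict* is a set of four entries $\{u,v\}\times\{i,j\}$ with
$$i<j,\qquad u,v\in N_i,\qquad u\in N_j,\qquad v\notin N_j .$$

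Every hierarchy is laminar. It also differs from the input in at least one entry of every conflict, since otherwise $C_i$ would meet $C_j$ without being contained in it.

The next lemma lets us turn laminar sequences into hierarchies. In a rooted forest, write $x\sim y$ if $x=y$ or one of the two nodes is an ancestor of the other. Part (c) is needed only in Section 5.

**Lemma 1.** Let $F$ be a rooted forest with real node labels $h$ that do not decrease toward the roots. There is a map $f$ that assigns a node $f(x,s)$ to every node $x$ and real number $s$, such that the following hold for all $x'=f(x,s)$ and $y'=f(y,t)$.

(a) $x'\sim x$ and $|h(x')-h(x)|\le 2|s-h(x)|$.

(b) If $x'$ is a proper descendant of $y'$, then $s<t$.

(c) If the statements $x\sim y$, $x'\sim y$ and $x\sim y'$ are all true, then $x'\sim y'$. If they are all false, then $x'\not\sim y'$.

*Proof.* For each inner node $z$, choose a child $z^-$ with the largest label and put $\theta(z)=(h(z)+h(z^-))/2$. For leaves, put $\theta(z)=-\infty$. Let $\ell(x)$ be the leaf reached from $x$ by following chosen children. Let $P_x$ be the path from $\ell(x)$ to its root. Define $f(x,s)$ as the highest node $z$ of $P_x$ with $\theta(z)\le s$.

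(a) Both $x$ and $x'$ lie on $P_x$. If $x'$ is strictly above $x$, then
$$s\ge\theta(x')\ge (h(x')+h(x))/2,$$
so $0\le h(x')-h(x)\le2(s-h(x))$. If $x'$ is strictly below $x$, its parent $z$ satisfies $z^-=x'$ and $h(z)\le h(x)$. Thus
$$s<\theta(z)\le(h(x)+h(x'))/2,$$
so $0\le h(x)-h(x')\le 2(h(x)-s)$.

(b) The node $y'$ lies on $P_x$ above $x'$. Hence $s<\theta(y')\le t$.

(c) Suppose the three statements are true. By symmetry, let $x$ be equal to or above $y$. If $x'$ is equal to or above $y$, then $x'\in P_y$, so $x'\sim y'$. Otherwise $x'$ is below $y$, and $y$ lies between $x$ and $\ell(x)$. Then $P_x=P_y$, and again $x'\sim y'$.

For the second claim, suppose $x'\sim y'$. By symmetry, let $x'$ be equal to or above $y'$. Then $x'\in P_y$, so $x'\sim y$. ∎

**Lemma 2.** If $|N_1|\le\dots\le|N_m|$, then some hierarchy has cost at most $3\,\mathrm{OPT}$.

*Proof.* Let $C^*$ be an optimal laminar sequence. Its distinct nonempty sets form a forest under inclusion. Apply Lemma 1 with $h(X)=|X|$. Put $C_j=f(C_j^*,|N_j|)$ if $C_j^*\ne\emptyset$, and $C_j=\emptyset$ otherwise. By (a), the sets $C_j$ and $C_j^*$ are nested, and
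$$|C_j\triangle C_j^*|\le 2\bigl||N_j|-|C_j^*|\bigr|\le 2|N_j\triangle C_j^*| .$$
Thus $\varphi(C)\le3\,\mathrm{OPT}$.

If $i<j$ and $C_i$ meets $C_j$, the two sets are nested. By (b), $C_j\subsetneq C_i$ would imply $|N_j|<|N_i|$. Hence $C_i\subseteq C_j$. ∎

**Theorem 1.** If $|N_1|\le\dots\le|N_m|$ and there are $p$ pairwise disjoint conflicts, then $\mathrm{OPT}\ge p/3$.

*Proof.* Every hierarchy has cost at least $p$, including the one from Lemma 2. ∎

We now construct a hierarchy together with a set of disjoint conflicts, processing one column per round. For each processed index $i$, we maintain a cluster $C_i$ and a *reserve* $R_i\subseteq C_i\cap N_i$. The entries $(v,i)$ with $v\in R_i$ are available for future conflicts.

To treat taxa and clusters alike, call every taxon and every processed index a *node*. For a taxon $v$, fix $C_v=R_v=\{v\}$. Order the nodes with the taxa first, followed by the indices in increasing order. Adding these singletons at the front of a hierarchy gives a hierarchy.

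A node $a$ is *alive* if $C_a\ne\emptyset$. The *ancestors* of an alive node $a$ are the later nodes $k$ with $C_a\subseteq C_k$. These are always indices. A *root* is an alive node without ancestors. If the clusters of two nodes meet, the later node is an ancestor of the earlier one. In particular, the clusters of the roots partition $V$.

**Definition 3.** The clusters and reserves are *stable* if every alive node $a$ satisfies:

- **(S1)** $|R_a|>\frac23|C_a|$.
- **(S2)** If $a$ is not a root, then some ancestor $k$ of $a$ has $|C_a\cap R_k|>\frac23|C_a|$.

**Algorithm 1 (Majority joining with reserves).** For $j=1,\dots,m$, perform three steps.

1. **Pack.** Set $U=\emptyset$. While there are $i<j$ and $u,v\in R_i\setminus U$ with $u\in N_j$ and $v\notin N_j$, record the conflict $\{u,v\}\times\{i,j\}$, remove $u,v$ from $R_i$, and add them to $U$.
2. **Join.** Let $C_j$ be the union of the clusters $C_r$ of all roots $r$ with $|C_r\cap N_j|>|C_r|/2$. Set $R_j=(C_j\cap N_j)\setminus U$. The index $j$ now counts as processed.
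3. **Repair.** Apply the following rules, in any order, until neither applies.
   - *Dissolve:* if (S1) fails at an alive index $i$, set $C_i=R_i=\emptyset$.
   - *Detach:* if (S2) fails at an alive node $a$, remove the taxa of $C_a$ from $C_k$ and $R_k$ for all ancestors $k$ of $a$.

After the last round, return $(C_1,\dots,C_m)$.

**Lemma 3.** Algorithm 1 maintains a hierarchy with $R_i\subseteq C_i\cap N_i$. It applies at most $nm$ repairs in total, and every round starts in a stable state. The recorded conflicts are pairwise disjoint.

*Proof.* The inclusion $R_i\subseteq C_i\cap N_i$ is preserved by every step. Joining preserves the hierarchy because each earlier nonempty cluster lies in one root cluster. Dissolving clearly preserves it.

Consider detaching $X=C_a$, and let $i<k$ be indices.

- If both or neither are ancestors of $a$, the required relation between $C_i$ and $C_k$ persists.
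- If only $i$ is an ancestor, then $C_i\not\subseteq C_k$. The two clusters are therefore disjoint and remain so.
- If only $k$ is an ancestor and $C_i\cap X=\emptyset$, the relation persists.
- If only $k$ is an ancestor and $C_i$ meets $X$, then $i$ equals or precedes $a$. Thus $C_i\subseteq X$, and the two clusters become disjoint.

Each join increases $\sum_i|C_i|$ by at most $n$, and each repair decreases it. This bounds the number of repairs. The initial state is stable, and so is the state after each repair step.

Finally, an entry $(v,j)$ is used at most once in round $j$, because its use puts $v$ into $U$. In that case $v\notin R_j$. In later rounds, the entry can be used only while $v\in R_j$, and its use removes $v$ from $R_j$. Reserves never grow, so no entry is used twice. ∎

The following lemma is the central step. It bounds the cost of a majority decision by the conflicts found in the same round, regardless of the depth of the hierarchy.

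**Lemma 4.** Let $r$ be a root at the start of round $j$. Let $p_r$ be the number of conflicts recorded in this round whose taxa lie in $C_r$. Then
$$\min\{|C_r\cap N_j|,\ |C_r\setminus N_j|\}\le 3p_r .$$

*Proof.* In this proof, $R_a$ denotes the reserve at the start of the round, and $U$ has its value after packing. Call $N_j$ and $V\setminus N_j$ the two *sides*.

The two taxa of a recorded conflict lie in the same root cluster. Hence $U\cap C_r$ has exactly $p_r$ taxa on each side. Packing removes only taxa of $U$ from reserves, and it stops only when no conflict can be added. Therefore, for every node $a$,
$$R_a\setminus U\ \text{ lies within one side.}\tag{1}$$

If $R_r\subseteq U$, then (S1) gives $|C_r|<\frac32|R_r|\le3p_r$, and we are done. Otherwise, let $S$ be the side that contains $R_r\setminus U$, and put $W=C_r\setminus(S\cup U)$. Since $|C_r\setminus S|=p_r+|W|$, it suffices to show $|W|\le2p_r$.

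Consider the alive nodes whose clusters lie in $C_r$. All their ancestors are again such nodes. Call such a node $a$ *sound* if $R_a\setminus U$ meets $S$. By (1), a sound node satisfies $R_a\setminus U\subseteq S$. Call $a$ *critical* if it is not sound but all its ancestors are.

The root $r$ is sound, while no taxon $v\in W$ is. The last node that is not sound among $v$ and its ancestors is critical. Thus the clusters of the critical nodes cover $W$. These clusters are pairwise disjoint, because no critical node is an ancestor of another.

Let $a$ be critical. Then $a\neq r$, so (S2) provides an ancestor $k$, which is sound. By (S1) and (S2), each of $R_a$ and $R_k$ misses less than a third of $C_a$. Hence
$$|R_a\cap R_k|>\tfrac13|C_a|>|C_a\setminus R_k| .$$
A taxon in $(R_a\cap R_k)\setminus U$ would lie in $S$ and make $a$ sound. So $R_a\cap R_k\subseteq U\cap C_a$. Moreover, $W\cap R_k=\emptyset$ because $k$ is sound. It follows that
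$$|W\cap C_a|\le|C_a\setminus R_k|<|R_a\cap R_k|\le|U\cap C_a| .$$
Summing over the critical nodes gives $|W|\le|U\cap C_r|=2p_r$. ∎

**Lemma 5.** If Algorithm 1 records $p$ conflicts, its output has cost at most $15p$.

*Proof.* Consider the potential
$$\Phi=\sum_{i\text{ processed}}\bigl(|N_i\setminus R_i|+2|C_i\setminus R_i|\bigr).$$
Initially $\Phi=0$. At the end $\Phi\ge\varphi(C)$, because $R_i\subseteq C_i\cap N_i$.

*Packing.* Removing a taxon from a reserve raises $\Phi$ by 3. Each conflict thus contributes 6.

*Joining.* Split the new term of $\Phi$ among the root clusters. If $C_r$ is not joined, it contributes $|C_r\cap N_j|\le3p_r$, by Lemma 4. If $C_r$ is joined, it contains exactly $p_r$ taxa of $N_j\setminus R_j$. It also contains exactly $p_r+|C_r\setminus N_j|$ taxa of $C_j\setminus R_j$, and this number is at most $4p_r$ by Lemma 4. Its contribution is then at most $p_r+8p_r=9p_r$.

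*Repairing.* Whenever a rule removes a set $X$ from a cluster $C_k$, we have $|X\cap R_k|\le\frac23|X|$. For detaching, this holds for every ancestor $k$ because (S2) fails. The term of $k$ changes by
$$|X\cap R_k|-2|X\setminus R_k|\le0 .$$

Altogether, $\Phi$ rises by at most $6+9=15$ per conflict. ∎

**Theorem 2.** The minimum-flip problem has a deterministic 45-approximation algorithm that runs in time $O(nm^2(n+m))$.

*Proof.* Sort the columns by size and run Algorithm 1. The output is laminar by Lemma 3. By Lemma 5 and Theorem 1, its cost is at most $15p\le45\,\mathrm{OPT}$.

Packing needs only one pass over the earlier indices, since the sets $R_i\setminus U$ only shrink. It takes time $O(nm)$ per round. The forest of alive nodes can be built in time $O(m(n+m))$: the parent of a node is the first later index whose cluster contains a fixed taxon of that node. For each $k$, all numbers $|C_a\cap R_k|$ are then obtained by summing over children in time $O(n+m)$. Thus a join, a stability test or a repair takes time $O(m(n+m))$. By Lemma 3, there are $O(nm)$ of these. ∎

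**Example 1.** The majority rule alone has no bounded ratio. Let $A$, $B$ and $\{v\}$ be disjoint with $|A|=|B|\ge6$. Let $N_1=A\cup\{v\}$ and $N_2=\dots=N_m=B\cup\{v\}$, where $m\ge2$. Removing $v$ from $N_1$ is optimal and costs 1.

Without repairs, $v$ stays in $C_1$ and is outvoted in every later round, at total cost $m-1$. Algorithm 1 instead records a conflict on $v$ and some $a\in A$ in round 2. Both taxa leave $R_1$ and are detached from $C_1$. All later columns are reproduced exactly, and the total cost is 3.

### 4.1 Hardness of approximation

For completeness, we show that the ratio cannot be made arbitrarily close to 1. We use the theorem of Alimonti and Kann (2000) that minimum vertex cover in cubic graphs is APX-hard.

**Theorem 3.** The minimum-flip problem is APX-hard.

*Proof.* Let $G=(Y,E)$ be a triangle-free graph without isolated vertices, and let $\tau(G)$ be its vertex cover number. Take $E$ as the set of taxa. For each $w\in Y$, let the column $N_w$ consist of the edges at $w$. We claim that
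$$\mathrm{OPT}=|E|-|Y|+\tau(G).\tag{2}$$
For a solution $C$, put $g_w=|C_w\cap N_w|-|C_w\setminus N_w|$. Then $\varphi(C)=2|E|-\sum_w g_w$.

Given a vertex cover $D$, assign every edge to one of its ends in $D$. For $w\in D$, let $C_w$ consist of the edges assigned to $w$. For $w\notin D$, let $C_w$ consist of one edge at $w$. This sequence is laminar and has cost $|E|-|Y|+|D|$.

Conversely, let $C$ be laminar. Let $D=\{w:g_w\ge2\}$, and let $c$ be the number of edges with an end in $D$. Suppose that an edge $uw$ is counted twice in $\sum_{x\in D}|C_x\cap N_x|$. Then $C_u$ and $C_w$ are nested, say $C_u\subseteq C_w$. Since $g_u\ge2$, the cluster $C_u$ contains a second edge $e$ at $u$, and $e\in C_w\setminus N_w$. The pair $(w,e)$ determines $u$, because $G$ has no triangle. Each double count is therefore cancelled by its own negative term, and $\sum_{w\in D}g_w\le c$. Hence
$$\varphi(C)\ge 2|E|-c-(|Y|-|D|)=|E|-|Y|+\bigl(|D|+|E|-c\bigr).$$
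Adding one end of each uncovered edge to $D$ gives a vertex cover of size at most $|D|+|E|-c$. This proves (2).

Now obtain $G$ from a cubic graph $G_0$ on $n_0$ vertices by subdividing each edge twice. This raises the vertex cover number by $3n_0/2$, and any cover of $G$ converts into a cover of $G_0$ with at least $3n_0/2$ fewer vertices. Since $\tau(G_0)\ge n_0/2$, equation (2) gives
$$\mathrm{OPT}=2n_0+\tau(G_0)\le5\tau(G_0).$$
A $(1+\varepsilon)$-approximate laminar sequence thus yields a $(1+5\varepsilon)$-approximate vertex cover of $G_0$. ∎

### 4.2 Unrooted phylogenies and weighted flips

If the ancestral states are unknown, a sequence is feasible whenever complementing some of its sets makes it laminar. We call this the *unrooted* problem.

**Corollary 1.** The unrooted minimum-flip problem has a polynomial-time 90-approximation algorithm.

*Proof.* For each taxon $r$, complement the columns that contain $r$, apply Theorem 2, and undo the complementation. Return the best result.

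Let $C^*$ be an optimal unrooted solution, of cost $K$. Some taxon $r$ has at most $K/n$ flipped entries. For every $j$ with $r\in N_j$, complement both $N_j$ and $C_j^*$. The cost is unchanged, and at most $K/n$ of the sets $C_j^*$ now contain $r$.

For any two sets of a feasible sequence, one of the four regions of their Venn diagram is empty. If both sets avoid $r$, the region outside both is nonempty, so they are nested or disjoint. Replacing the sets that contain $r$ by $\emptyset$ therefore gives a laminar sequence of cost at most $K+n\cdot K/n=2K$. The run for this $r$ has cost at most $90K$. ∎

In applications, false positives and false negatives often have different costs. If all flip costs lie in $[1,\kappa]$, ignoring them in Theorem 2 gives ratio $45\kappa$. We do not obtain a ratio independent of $\kappa$.

## 5 TRIVIALLY PERFECT EDITING

A graph is *trivially perfect* if there is a rooted forest on its vertices such that distinct vertices $u,v$ are adjacent exactly if $u\sim v$. Given a graph $G$, let $K$ be the least number of edge insertions and deletions that make it trivially perfect.

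Number the vertices $1,\dots,n$ by nondecreasing degree. Take $V=[n]$ and
$$N_j=\{j\}\cup\{i<j: ij\in E(G)\}.$$
Call a hierarchy *anchored* if $j\in C_j\subseteq[j]$ for all $j$. It defines a graph in which $i<j$ are adjacent exactly if $i\in C_j$. This graph differs from $G$ in $\varphi(C)$ pairs.

The graph is trivially perfect. Indeed, $i\in C_j$ implies $C_i\subseteq C_j$, so the relation $i\in C_j$ is a partial order. If $i\in C_j\cap C_k$ with $j<k$, then $j\in C_k$. The elements above any vertex thus form a chain, and the order is that of a rooted forest.

**Lemma 6.** Some anchored hierarchy has cost at most $5K$.

*Proof.* Let $H$ be an optimal trivially perfect graph, with forest $F$ and closed neighborhoods $M_v$. These neighborhoods grow by inclusion toward the roots. Apply Lemma 1 with $h(v)=\deg_H(v)$, and put $v'=f(v,\deg_G(v))$. Let $H'$ be the graph in which distinct $u,v$ are adjacent exactly if $u'\sim v'$.

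By (c), if $H$ and $H'$ differ on $uv$, then $v\in M_u\triangle M_{u'}$ or $u\in M_v\triangle M_{v'}$. By (a), the number of such pairs is at most
$$\sum_v|M_v\triangle M_{v'}|=\sum_v|h(v)-h(v')|\le2\sum_v|\deg_G(v)-\deg_H(v)|\le4K .$$
Thus $H'$ differs from $G$ in at most $5K$ pairs.

Put $C_j=\{i\le j:i'\sim j'\}$. Then $j\in C_j\subseteq[j]$ and $\varphi(C)\le5K$. By (b) and the numbering, $C_j$ consists of those $i\le j$ for which $i'$ is equal to or below $j'$. If $i<j$ and $v\in C_i\cap C_j$, then $i'$ and $j'$ both lie on the path from $v'$ to its root. Hence $i\in C_j$, so $i'$ is equal to or below $j'$, and $C_i\subseteq C_j$. ∎

**Theorem 4.** Trivially perfect editing has a deterministic 75-approximation algorithm that runs in time $O(n^4)$.

*Proof.* Run Algorithm 1 on $N_1,\dots,N_n$, in this order, with two changes. Packing never removes the taxon $i$ from $R_i$, although it still adds both taxa of the conflict to $U$. Dissolving sets $C_i=R_i=\{i\}$.

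We check that $i\in R_i$ and $C_i\subseteq[i]$ hold from round $i$ on. At the start of round $i$, each taxon $v\ge i$ is a root and lies in the reserve of no index. The join therefore establishes both properties. Packing and dissolving preserve them. Detaching an index $a$ removes only taxa of $[a]$, and only from clusters of indices $k>a$. A taxon $v$ is never detached: before round $v$ it is a root, and afterwards the index $v$ is an ancestor that satisfies (S2).

The modified dissolving rule preserves the hierarchy, because no earlier index has $i$ in its cluster. It removes the set $X=C_i\setminus\{i\}$, which is nonempty because (S1) fails, and
$$|X\cap R_i|=|R_i|-1\le\tfrac23|C_i|-1\le\tfrac23|X| .$$
Packing raises $\Phi$ by at most 6 per conflict. The proofs of Lemmas 3–5 therefore apply, except that recorded conflicts may now share entries of the form $(i,i)$.

No anchored hierarchy differs from the input in such an entry. If $p$ conflicts are recorded, every anchored hierarchy thus has cost at least $p$, and Lemma 6 gives $p\le5K$. The output is anchored and has cost at most $15p\le75K$. The running time is bounded as in Theorem 2, with $m=n$. ∎

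## 6 CONCLUSION

The minimum-flip problem can be approximated within a constant factor and, unless P = NP, not within every factor above 1. The overlap argument for flat clusterings extends to trees of any depth, provided that every cluster retains enough unused entries, both in its own column and in that of some ancestor. The same mechanism gives constant ratios for unrooted phylogenies and for trivially perfect editing.

We do not expect the ratios 45, 90 and 75 to be tight, and we have not evaluated the algorithm empirically. It remains to determine the best ratios and the best dependence on unequal flip costs. We also do not know whether the method extends to cograph editing.
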